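# Admissibility of operads in abstract symmetric spectra by base change

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Pavlov and Scholbach that all colored symmetric operads in abstract symmetric spectra are admissible for the stable positive model structure. The original proof rests on an equivariant analysis of iterated pushout products of arbitrary acyclic cofibrations, which we avoid. We write a pushout of algebras along a free map as an extension of scalars between operads with only nullary and unary operations. Such extensions compose, so their flatness can be checked on a single cell. Flatness then reduces the theorem to a statement about ordinary tensor powers. The same method proves rectification.

## 1. Introduction

The product on a cohomology theory is most useful when it comes from a structured multiplication on the representing spectrum. Operads encode such multiplications. The homotopy theory of their algebras starts from a model structure whose weak equivalences and fibrations are those of the underlying spectra. An operad for which this model structure exists is called *admissible*. We give a short proof of the following theorem of Pavlov and Scholbach [PS19, Theorems 1.1 and 4.1].

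**Theorem 1.1.** (See Theorems 3.2.3 and 4.2.3.) *Let $\mathcal C$ be a nice model category (Definition 2.1.1), with an admissible family of model structures on its symmetric sequences (Definition 3.1.1). Let $R$ be a commutative monoid in symmetric sequences. Then the stable positive model structure on $R$-spectra exists, and every colored symmetric operad in $R$-spectra is admissible.*

No cofibrancy is required of $R$, of the operad, or of the monoidal unit. For example, the theorem gives model structures on commutative ring spectra in simplicial sets and on commutative motivic ring spectra.

The method also gives the rectification theorem [PS19, Theorem 1.2]. Its proof is confined to §4.3.

**Theorem 1.2.** (See Theorem 4.3.3.) *A stable equivalence of colored operads in $R$-spectra induces a Quillen equivalence of their categories of algebras.*

After preliminaries in §2, we construct the stable positive model structure in §3 and transfer it to algebras in §4. The transfer comes down to one assertion: if $j\colon K\to L$ is a generating acyclic cofibration of spectra, then any pushout $A\to B$ of the free algebra map on $j$ is a stable equivalence.

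The usual approach filters $A\to B$ by pushouts of maps $E_n\otimes_{\Sigma_n}j^{\square n}$, where the $E_n$ are terms of the enveloping operad of $A$. These maps are hard to control. The map $j$ comes from a Bousfield localization and may be a long composition of cell attachments, and $j\mapsto j^{\square n}$ does not respect composition.

We do not filter along $j$. The sequence $E=(E_n)$ is a right module over the operad whose algebras are objects under $K$, and $A\to B$ is the arity zero part of the map $E\to j_!E$ to its extension of scalars. The proof has two steps.

1. *The functor $j_!$ preserves level equivalences.* Since $(gf)_!=g_!f_!$, it suffices to treat one cell. There the claim holds because $\Sigma_n$ acts freely on $n$-tuples of disjoint nonempty sets. The stable model structure plays no role.
2. *Hence $E$ may be replaced by a module built from free ones.* For a free module, $E\to j_!E$ is a coproduct of maps $Y\otimes j^{\otimes r}$. These involve neither coinvariants nor pushout products, and they are stable equivalences for elementary reasons.

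The proof in [PS19] establishes symmetric h-monoidality and symmetric flatness for finite families of maps. It uses the theorems of [PS18b] that these properties survive weak saturation, transfer and localization. It then compares positive with nonpositive stable equivalences and applies the criterion of [PS18a]. None of these steps occurs in our proof of Theorem 1.1. We do not treat the noncombinatorial variant in the appendix of [PS19].

Several ingredients are old. The positive model structure and the free action behind it are due to Smith; see [MMSS01]. Special cases of Theorem 1.1 were proved by Elmendorf and Mandell [EM06], Harper [Har09] and Hornbostel [Hor13]. The filtration we use for a single cell is that of [EM06, §12], in the form given in [Har10, §7]. Playing flatness in one variable against a resolution in the other is the pattern of the proof of the monoid axiom in [HSS00].

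The closest precedents for the two steps above are Fresse's invariance theorems for right modules [Fre09, Chapter 15], which need cofibrancy hypotheses, and Pereira's [Per16, Theorem 1.1] for simplicial spectra. Pereira derives his result from an analysis of $j^{\square n}$. To our knowledge, deducing admissibility from flatness over the operad of objects under $K$ is new.

## 2. Preliminaries on spectra

### 2.1. Model-categorical preliminaries

We write $\square$ for the pushout product. A map is *$\mathcal I$-cellular* if it is a transfinite composition of pushouts of maps in $\mathcal I$. An object $X$ is $\mathcal I$-cellular if $\emptyset\to X$ is. A *chain* is a diagram indexed by a nonzero ordinal. A model category is *tractable* if it is combinatorial and its generating cofibrations and generating acyclic cofibrations can be chosen with cofibrant sources.

A map $P\to Q$ is an *h-cofibration* if $-\sqcup_PQ$ preserves weak equivalences of objects under $P$ [BB17]. In a left proper model category, pushouts along h-cofibrations are homotopy pushouts, as one sees by factoring the other leg.

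We use the basic theory of model categories, including the projective and injective structures on diagrams [Lur09, Proposition A.2.8.2], and the following three results.

* **(P1)** [Hir03, Theorem 11.3.2] Let $F:\mathcal A\rightleftarrows\mathcal B:U$ be an adjunction, where $\mathcal A$ is a combinatorial model category with generating sets $I,J$ and $\mathcal B$ is locally presentable. If $U$ sends $F(J)$-cellular maps to weak equivalences, then $F(I),F(J)$ generate a model structure on $\mathcal B$ whose weak equivalences and fibrations are created by $U$.
* **(P2)** [Bar10, Theorem 4.7], [Hir03, Proposition 3.3.18] The left Bousfield localization of a left proper combinatorial model category at a set $S$ exists and is left proper and combinatorial. If $S$ consists of maps between cofibrant objects, a left Quillen functor that sends $S$ to weak equivalences is left Quillen on the localization.
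* **(P3)** [Bar10, Corollary 2.7] A combinatorial model category whose generating cofibrations have cofibrant sources is tractable.

**Definition 2.1.1.** [PS19, §2.3] A model category $\mathcal C$ is *nice* if it is tractable, is closed symmetric monoidal, satisfies the pushout product axiom, and has the following properties.

* *Pretty smallness.* There is a cofibrantly generated model structure on $\mathcal C$ with the same weak equivalences and possibly fewer cofibrations, whose generating cofibrations have finitely presentable sources and targets.
* *h-monoidality.* For any object $Y$ and cofibration $v$, the map $Y\otimes v$ is an h-cofibration, and it is a weak equivalence if $v$ is.
* *Flatness.* For any weak equivalence $y$ and cofibration $v$, the map $y\square v$ is a weak equivalence.

Fix a nice $\mathcal C$ and a set $I$ of generating cofibrations with cofibrant sources. Taking $Y$ to be the unit shows that $\mathcal C$ is left proper.

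**Lemma 2.1.2.**

(a) *Weak equivalences of $\mathcal C$ are stable under colimits of chains, hence under transfinite composition.*

(b) *Let $v\colon P\to Q$ be a cofibration. Let $y\colon Y\to Y'$ and $Z\to Z'$ be weak equivalences, compatible with maps $Y\otimes P\to Z$ and $Y'\otimes P\to Z'$. Then*
$$Z\sqcup_{Y\otimes P}Y\otimes Q\longrightarrow Z'\sqcup_{Y'\otimes P}Y'\otimes Q$$
*is a weak equivalence.*

*Proof.* (a) Use the model structure provided by pretty smallness. Factor an objectwise weak equivalence of chains into a projective acyclic cofibration and an objectwise acyclic fibration. The colimit of the first is an acyclic cofibration. The colimit of the second is an acyclic fibration by finite presentability.

(b) Both pushouts are homotopy pushouts by h-monoidality. So is the square formed by $Y\otimes v$ and $Y'\otimes v$, because its corner map $y\square v$ is a weak equivalence. By pasting, the right side is a homotopy pushout of $Z'\leftarrow Y\otimes P\to Y\otimes Q$. This span is weakly equivalent to the one on the left. ∎

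### 2.2. The category of $R$-spectra

A *symmetric sequence* in $\mathcal C$ is a functor $X$ from finite sets and bijections to $\mathcal C$. Its *level* $X(m)$ lies in the category $\Sigma_m\mathcal C$ of objects with a $\Sigma_m$-action. Fix a commutative monoid $R$ for the Day convolution of symmetric sequences.

A *spectrum* is an $R$-module. Spectra form a locally presentable closed symmetric monoidal category $\mathrm{Mod}_R$, with colimits computed levelwise. We write $\otimes$ for $\otimes_R$.

Let $G_m\colon\Sigma_m\mathcal C\to\mathrm{Mod}_R$ be left adjoint to evaluation in level $m$, and put $F_mC=G_m(\Sigma_m\cdot C)$ for $C\in\mathcal C$. The definition of Day convolution gives
$$(Y\otimes G_mV)(S)=\coprod_{T\subset S,\ |T|=m}Y(S\setminus T)\otimes V(T),\tag{1}$$
$$G_mV\otimes G_{m'}V'=G_{m+m'}\big(\Sigma_{m+m'}\cdot_{\Sigma_m\times\Sigma_{m'}}(V\otimes V')\big).\tag{2}$$

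A *level equivalence* is a map that is a weak equivalence of $\mathcal C$ in all levels $m\ge0$. For a *positive level equivalence* this is required only for $m\ge1$.

### 2.3. Cells

**Definition 2.3.1.** A *cell* is a map $G_m(v)$, where $v$ is a map in $\Sigma_m\mathcal C$ that is a cofibration in $\mathcal C$. It is *positive* if $m\ge1$ and *acyclic* if $v$ is a weak equivalence. A *(positive) flat cofibration* is a retract of a transfinite composition of pushouts of (positive) cells. A spectrum $X$ is *(positive) flat* if $\emptyset\to X$ is such a map.

By (2), the pushout product of two cells is a cell, which is positive if one factor is. The same therefore holds for flat cofibrations. In particular, tensoring with a flat spectrum preserves flat cofibrations and positive flat cofibrations.

**Lemma 2.3.2.** *Let $c=G_m(v)$ be a cell and $n\ge1$. Assume $m\ge1$ or $n=1$. For a spectrum $Y$ with a $\Sigma_n$-action, put $c_Y=Y\otimes_{\Sigma_n}c^{\square n}$.*

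(a) *Each level of $c_Y$ is, naturally in $Y$, a finite coproduct of maps of the form $Y(k)\otimes v^{\square n}$.*

(b) *Let $Y\to Y'$ be an equivariant level equivalence. Let $Z\to\bar Z$ and $Z'\to\bar Z'$ be pushouts of $c_Y$ and $c_{Y'}$, with attaching maps compatible with a map $Z\to Z'$. In every level where $Z\to Z'$ is a weak equivalence, so is $\bar Z\to\bar Z'$.*

(c) *If $c$ is acyclic, every pushout of $c_Y$ is a level equivalence.*

*Proof.* By (1), the value of $Y\otimes c^{\square n}$ at $S$ is
$$\coprod_{(T_1,\dots,T_n)}Y\Big(S\setminus\bigcup T_i\Big)\otimes\big(v(T_1)\square\cdots\square v(T_n)\big),$$
where the $T_i$ are pairwise disjoint $m$-element subsets of $S$. The group $\Sigma_n$ acts on the summands by permuting the $T_i$. If $m\ge1$, the $T_i$ are distinct, so the action on the index set is free. The coinvariants are thus the coproduct over a set of orbit representatives. This proves (a).

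The map $v^{\square n}$ is a cofibration in $\mathcal C$, acyclic if $v$ is. Attach the summands one at a time. Then (b) follows from Lemma 2.1.2(b), and (c) from h-monoidality. ∎

**Corollary 2.3.3.**

(a) *If $P\to Q$ is a flat cofibration, then $-\sqcup_PQ$ preserves positive level equivalences.*

(b) *If $X$ is flat, then $X\otimes-$ preserves level equivalences.*

*Proof.* Induct on cells, using Lemma 2.3.2(b) with $n=1$ and, for (a), with $Y=Y'=R$. Use Lemma 2.1.2(a) at limit stages, then pass to retracts. ∎

## 3. The stable model structure on $R$-spectra

### 3.1. Definitions

**Definition 3.1.1.** An *admissible family* consists of a tractable model structure on each $\Sigma_m\mathcal C$, $m\ge1$. Its weak equivalences must be those of $\mathcal C$, and its cofibrations must lie between the projective and the injective ones.

The definition in [PS19, §2.3] also asks that the products in (2) be compatible with cofibrations. We will not need this. Fix an admissible family. As an auxiliary device we also use the *injective family*, which is combinatorial but is not assumed to be tractable.

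**Definition 3.1.2.** The *unstable positive model structure* $\mathrm{Mod}_R^+$ is transferred from $\prod_{m\ge1}\Sigma_m\mathcal C$. For $n\ge0$, let
$$\xi_n\colon F_n\widetilde{R(n)}\to R$$
be adjoint to a cofibrant replacement $\widetilde{R(n)}\to R(n)$ in $\mathcal C$. The *stable positive model structure* $\mathrm{Mod}_R^{\mathrm s,+}$ is the left Bousfield localization of $\mathrm{Mod}_R^+$ at the class of maps $\xi_n\otimes X$ with $X$ cofibrant.

This is the monoidal localization at the maps $\xi_n$ used in [PS19, §§3.1, 3.3].

### 3.2. Existence

Let $\Xi$ be the set of maps $\xi_n\otimes F_mC$, where $n\ge0$, $m\ge1$, and $C$ is the source or target of a map in $I$.

**Lemma 3.2.1.** *For the fixed family and for the injective family, $\mathrm{Mod}_R^+$ and its localization at $\Xi$ exist and are left proper and combinatorial. The two localizations have the same weak equivalences. The one for the fixed family is tractable.*

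*Proof.* The functors $G_m$ send generating acyclic cofibrations to acyclic cells. So (P1) applies by Lemmas 2.3.2(c) and 2.1.2(a). All cofibrations of $\mathrm{Mod}_R^+$ are positive flat cofibrations, so it is left proper by Corollary 2.3.3(a). The localizations exist by (P2), and tractability follows from (P3).

The identity is a left Quillen equivalence between the two unstable structures. Hence they have the same derived mapping spaces and the same $\Xi$-local equivalences. ∎

We call the $\Xi$-local equivalences *stable equivalences*. We call the two model structures obtained from the injective family the unstable and stable *flat structures*. Their cofibrations are exactly the positive flat cofibrations.

**Lemma 3.2.2.**

(a) *Stable equivalences are stable under colimits of chains, hence under transfinite composition.*

(b) *An objectwise stable equivalence of spans induces a stable equivalence of pushouts, provided each span has a leg that is an h-cofibration of $\mathrm{Mod}_R^+$.*

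(c) *Let $\eta$ be a natural transformation between cocontinuous functors with values in spectra. Let $\mathcal I$ be a set of maps that both functors send to flat cofibrations. If $\eta$ is a stable equivalence at the sources and targets of $\mathcal I$, then it is one at every $\mathcal I$-cellular object.*

*Proof.* The colimits in (a) and (b) are homotopy colimits in $\mathrm{Mod}_R^+$, by Lemma 2.1.2(a) and by left properness. So we may replace the diagrams by projectively cofibrant ones. These remain projectively cofibrant after localization, and Brown's lemma applies.

Flat cofibrations are h-cofibrations by Corollary 2.3.3(a). Thus (c) follows from (a) and (b) by induction on cells. ∎

**Theorem 3.2.3.** *For every positive flat $X$, the map $\xi_n\otimes X$ is a stable equivalence. Consequently, $\mathrm{Mod}_R^{\mathrm s,+}$ exists and equals the localization at $\Xi$. It is left proper and tractable.*

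*Proof.* The small object argument gives a positive level equivalence $X'\to X$ with $X'$ cellular for the maps $F_m(i)$, where $m\ge1$ and $i\in I$. Both spectra are initial in level $0$, so this is a level equivalence. It remains one after tensoring with the flat source of $\xi_n$, by Corollary 2.3.3(b). We may thus replace $X$ by $X'$ and apply Lemma 3.2.2(c) to $\xi_n\otimes-$.

The class in Definition 3.1.2 therefore contains $\Xi$ and consists of $\Xi$-local equivalences. The rest is Lemma 3.2.1. ∎

### 3.3. Monoidal properties

**Proposition 3.3.1.** *Let $Y$ be flat. If $f$ is a stable equivalence between positive flat spectra, then so is $Y\otimes f$.*

*Proof.* The left adjoint $Y\otimes-$ preserves positive flat cofibrations and sends acyclic cells to level equivalences by Lemma 2.3.2(c). So it is a left Quillen endofunctor of the unstable flat structure. It sends $\xi_n\otimes F_mC$ to $\xi_n\otimes(Y\otimes F_mC)$, which is a stable equivalence by Theorem 3.2.3. By (P2), it is left Quillen for the stable flat structure. Now apply Brown's lemma. ∎

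*Remark 3.3.2.* Under the additional axiom of [PS19], pushout products of cofibrations are cofibrations by (2). Let $P\to Q$ be a generating cofibration and $j$ a generating acyclic cofibration of $\mathrm{Mod}_R^{\mathrm s,+}$, both with cofibrant source. Then $P\otimes j$ and $Q\otimes j$ are acyclic cofibrations by Proposition 3.3.1. The pushout product axiom follows by 2-out-of-3.

## 4. Operadic algebras in symmetric spectra

### 4.1. Base change

In this subsection $\mathcal M$ is any locally presentable closed symmetric monoidal category.

A *collection* is a symmetric sequence $E=(E_n)$ in $\mathcal M$. We call $n$ the *arity*, to distinguish it from the level of a spectrum. Collections carry the Day convolution $\otimes$. We identify $\mathcal M$ with the collections concentrated in arity $0$, and write $t$ for the unit of $\mathcal M$ placed in arity $1$. The substitution product
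$$E\circ X=\coprod_{n\ge0}E_n\otimes_{\Sigma_n}X^{\otimes n}$$
is a second monoidal structure, with unit $t$. The functor $-\circ X$ is cocontinuous, is symmetric monoidal for $\otimes$, and fixes $\mathcal M$ [Kel05].

For $K\in\mathcal M$ we have $(K\sqcup t)\circ X=K\sqcup X$. The fold map of $K$ makes $K\sqcup t$ a monoid for $\circ$. It is the operad whose algebras are objects under $K$.

**Definition 4.1.1.** A *$K$-series* is a right module over $K\sqcup t$. For $f\colon K\to L$, we write $f_!$ for extension of scalars from $K$-series to $L$-series:
$$f_!E=\operatorname{coeq}\big(E\circ(K\sqcup L\sqcup t)\rightrightarrows E\circ(L\sqcup t)\big).\tag{3}$$
One map is induced by $f$, the other by the action on $E$.

When $K$ is the unit, these modules are known as $\Lambda$-sequences; see [MZZ20]. In general, $K$-series form a locally presentable category with colimits computed aritywise. Since $f_!$ is left adjoint to restriction, we have $(gf)_!=g_!f_!$ and a unit map $E\to f_!E$.

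The binomial expansion gives
$$(E\circ(L\sqcup t))_k=\coprod_{n\ge0}E_{k+n}\otimes_{\Sigma_n}L^{\otimes n}.$$
So a $K$-series structure consists of maps $\rho_a\colon E_{k+a}\otimes K^{\otimes a}\to E_k$ that are $\Sigma_k$-equivariant and $\Sigma_a$-invariant, with $\rho_0=\mathrm{id}$ and $\rho_{a'}\rho_a=\rho_{a+a'}$. Here and below we omit identity tensor factors.

By (3), a map $(f_!E)_k\to Z$ is a family of $\Sigma_n$-invariant maps $\varphi_n\colon E_{k+n}\otimes L^{\otimes n}\to Z$ such that
$$\varphi_{a+b}\,f^{\otimes a}=\varphi_b\,\rho_a\qquad\text{on }E_{k+a+b}\otimes K^{\otimes a}\otimes L^{\otimes b}.\tag{4}$$
Formula (3) also shows that $(f_!E)_k$ preserves colimits of chains in $L$.

**Lemma 4.1.2.** *Suppose $f\colon K\to L$ is a pushout of a map $c$. Then $E_k\to(f_!E)_k$ is, naturally in $E$, the composition of a sequence $E_k=N_0\to N_1\to\cdots$ in which $N_{n-1}\to N_n$ is a pushout of $E_{k+n}\otimes_{\Sigma_n}c^{\square n}$.*

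*Proof.* Let $N_n$ corepresent the families $(\varphi_0,\dots,\varphi_n)$ satisfying (4) for $a+b\le n$. Then $N_0=E_k$ and $\operatorname{colim}N_n=(f_!E)_k$. Let $\varphi_0,\dots,\varphi_{n-1}$ be the universal maps to $N_{n-1}$.

The source of $E_{k+n}\otimes f^{\square n}$ is the colimit of a punctured cube. Its vertices have $K$ in a nonempty set of $a$ positions and $L$ in the other $b=n-a$ positions. Map such a vertex to $N_{n-1}$ by permuting the copies of $K$ to the front and applying $\varphi_b\rho_a$. The choice of permutation does not matter, since $\varphi_b\rho_a$ is $\Sigma_a\times\Sigma_b$-invariant.

These maps are compatible with the edges of the cube. Indeed, (4) in degree $b<n$ gives
$$\varphi_b\,f\,\rho_a=\varphi_{b-1}\,\rho_1\rho_a=\varphi_{b-1}\,\rho_{a+1}.$$
They therefore glue to a $\Sigma_n$-invariant map. The relations (4) for $a+b=n$ say exactly that $\varphi_n$ extends this map. So $N_{n-1}\to N_n$ is a pushout of $E_{k+n}\otimes_{\Sigma_n}f^{\square n}$.

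Finally, the pushout product with a fixed map preserves cocartesian squares. Changing one factor at a time shows that the equivariant square $c^{\square n}\to f^{\square n}$ is cocartesian. ∎

Let $O$ be a symmetric operad in $\mathcal M$ with a set of colors $W$. Its algebras $A=(A^w)_{w\in W}$ form a locally presentable category. Filtered colimits and reflexive coequalizers of algebras are computed in $\mathcal M^W$, since the free algebra monad preserves them.

Write $O_w(X)$ for the free algebra on $X$ placed in color $w$. We also form $O$-algebras in collections, and put
$$A[w]=A\sqcup O_w(t).$$
This is a part of the enveloping operad of $A$; compare [BM09].

**Lemma 4.1.3.** *Let $A\to B$ be the pushout of $O_w(f)\colon O_w(K)\to O_w(L)$ along a map $g\colon K\to A^w$. Then each color of $A[w]$ is naturally a $K$-series, and $f_!A[w]\cong B[w]$. The arity zero part of $A[w]\to f_!A[w]$ is $A\to B$.*

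*Proof.* The functor $-\circ X$ is cocontinuous and symmetric monoidal and fixes $O$. It therefore acts on $O$-algebras in collections and commutes with free algebras and reflexive coequalizers, hence with all colimits of algebras. Thus
$$A[w]\circ X=A\sqcup O_w(X).$$
Taking $X=\emptyset$ shows that $A[w]$ has arity zero part $A$.

The map $g$ induces an action
$$A[w]\circ(K\sqcup t)=A\sqcup O_w(K)\sqcup O_w(t)\to A[w].$$
It is associative because both composites in question send each copy of $K$ to $A$ by $g$. Now (3) is the reflexive coequalizer of
$$A\sqcup O_w(K\sqcup L\sqcup t)\rightrightarrows A\sqcup O_w(L\sqcup t),$$
where $K$ is sent to $L$ by $f$ and to $A$ by $g$. It can be computed in algebras, where it is $B\sqcup O_w(t)$. ∎

### 4.2. Admissibility

We return to $\mathcal M=\mathrm{Mod}_R$. A map of series is a level or stable equivalence if it is one in every arity.

**Proposition 4.2.1.** *If $f$ is a transfinite composition of pushouts of positive cells, then $f_!$ preserves level equivalences.*

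*Proof.* Suppose first that $f$ is a pushout of one positive cell. A level equivalence of series induces a level equivalence on each stage $N_n$ of Lemma 4.1.2, by induction and Lemma 2.3.2(b). By Lemma 2.1.2(a), it induces one on the colimit.

The general case follows by transfinite induction. At successor stages use $(gf)_!=g_!f_!$. At limit stages use Lemma 2.1.2(a) and the fact that $(f_!E)_k$ preserves colimits of chains in the target of $f$. ∎

**Proposition 4.2.2.** *Let $K$ be positive flat. Let $j\colon K\to L$ be a stable equivalence that is a transfinite composition of pushouts of positive cells. Then $E\to j_!E$ is a stable equivalence for every $K$-series $E$.*

*Proof.* The functor $E\mapsto E_n$ has the left adjoint
$$\mathrm{Fr}^K_n(Y)=(Y\otimes t^{\otimes n})\circ(K\sqcup t)=Y\otimes(K\sqcup t)^{\otimes n},$$
and $j_!\mathrm{Fr}^K_n=\mathrm{Fr}^L_n$. In arity $k$, the unit $\mathrm{Fr}_n^K(Y)\to\mathrm{Fr}_n^L(Y)$ is a finite coproduct of copies of $Y\otimes j^{\otimes(n-k)}$. The coproduct is empty if $k>n$.

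Let $\mathcal I$ be the set of maps $\mathrm{Fr}^K_n(F_m(i))$ with $n,m\ge0$ and $i\in I$. The small object argument gives an $\mathcal I$-cellular series $E'$ and a map $E'\to E$ that is an acyclic fibration of $\mathcal C$ in every arity and level. Consider the square
$$\begin{array}{ccc}E'&\longrightarrow&j_!E'\\ \downarrow&&\downarrow\\ E&\longrightarrow&j_!E.\end{array}$$
Both vertical maps are level equivalences, the right one by Proposition 4.2.1. It remains to treat the top map.

We apply Lemma 3.2.2(c) to the cocontinuous functors $E\mapsto E_k$ and $E\mapsto(j_!E)_k$. They send $\mathcal I$ to flat cofibrations because $K$ and $L$ are flat. So it suffices to treat $\mathrm{Fr}_n^K(Y)$ with $Y$ flat.

For $k\ge n$, the unit is then an isomorphism in arity $k$. For $k<n$, the map $Y\otimes j^{\otimes(n-k)}$ is a composition of maps $(Y\otimes K^{\otimes a}\otimes L^{\otimes b})\otimes j$. By Proposition 3.3.1, these are stable equivalences between positive flat spectra. Such spectra are cofibrant in the stable flat structure, so coproducts of such maps are again stable equivalences. ∎

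**Theorem 4.2.3.** *Let $O$ be a $W$-colored symmetric operad in $\mathrm{Mod}_R$. Then $O$-algebras carry a model structure whose weak equivalences and fibrations are created by the forgetful functor to $(\mathrm{Mod}_R^{\mathrm s,+})^W$.*

*Proof.* By Theorem 3.2.3, $\mathrm{Mod}_R^{\mathrm s,+}$ has a set $J$ of generating acyclic cofibrations with cofibrant sources. Factor each one into a map that is cellular for the generating cofibrations, followed by an acyclic fibration. The first factor is again acyclic, has the same source, and has the original map as a retract. We may therefore assume that every $j\in J$ satisfies the hypotheses of Proposition 4.2.2.

The generating acyclic cofibrations of $(\mathrm{Mod}_R^{\mathrm s,+})^W$ are the maps $j\in J$ placed in a single color $w$. By Lemma 4.1.3 and Proposition 4.2.2, every pushout of $O_w(j)$ is a stable equivalence in each color. Transfinite compositions of algebras are computed in spectra, so Lemma 3.2.2(a) covers compositions of such pushouts. The theorem follows from (P1). ∎

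This completes the proof of Theorem 1.1.

*Remark 4.2.4.* We have used nothing about the maps $\xi_n$ except that their sources and targets are flat or equal to $R$. Theorems 3.2.3 and 4.2.3 hold for any set of such maps, for instance for cofibrant replacements of the $\xi_n$.

### 4.3. Rectification

For rectification, extension of scalars along a cell must also preserve stable equivalences. The first lemma takes the place of the comparison of positive and nonpositive stable equivalences in [GG18]. The second uses the standard comparison of orbits with homotopy orbits.

**Lemma 4.3.1.** *If $X$ is positive flat, then $X\otimes-$ preserves all stable equivalences.*

*Proof.* Every spectrum functorially receives a level equivalence from a flat spectrum $Y$. Let $p\colon Y'\to Y$ be the functorial cofibrant replacement in the unstable flat structure. By Corollary 2.3.3(b) and Proposition 3.3.1, it suffices to show that $X\otimes p$ is a stable equivalence.

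Write $\xi_1\colon\Theta\to R$. The spectrum $\Theta\otimes Y$ is positive flat, so $\xi_1\otimes Y$ lifts along the acyclic fibration $p$ to a map $h$. Consider
$$\Theta\otimes Y'\xrightarrow{\ \Theta\otimes p\ }\Theta\otimes Y\xrightarrow{\ h\ }Y'\xrightarrow{\ p\ }Y.$$
The total composite is $p(\xi_1\otimes Y')$, a stable equivalence by Theorem 3.2.3. So $h(\Theta\otimes p)$ is a stable equivalence between positive flat spectra, and it remains one after tensoring with $X$. The map $X\otimes ph\cong\xi_1\otimes(X\otimes Y)$ is also a stable equivalence, since $X\otimes Y$ is positive flat. By 2-out-of-6, so is $X\otimes p$. ∎

**Lemma 4.3.2.** *Let $c=G_m(v)$ be a positive cell such that the source of $v$ is cofibrant in $\mathcal C$. Then $c_!$ preserves stable equivalences.*

*Proof.* Let $D$ be the source or target of $c^{\square n}$, where $n\ge1$. By (2), it is positive flat. The maps $Y\otimes_{\Sigma_n}c^{\square n}$ are h-cofibrations by Lemma 2.3.2(b). By Lemmas 4.1.2 and 3.2.2, it thus suffices to show that $Y\mapsto Y\otimes_{\Sigma_n}D$ preserves stable equivalences.

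By Lemma 2.3.2(a), the levels of $Y\otimes_{\Sigma_n}D$ are finite coproducts of objects $Y(k)\otimes U$ with $U$ cofibrant. So the functor preserves level equivalences, by Lemma 2.1.2(b). We may therefore restrict to those $Y$ that are cellular for the maps $\Sigma_n\cdot F_l(i)$, where $l\ge0$ and $i\in I$.

We have $(\Sigma_n\cdot F_l(i))\otimes D\cong\Sigma_n\cdot(F_l(i)\otimes D)$. Hence $Y\otimes D$ is a projectively cofibrant $\Sigma_n$-object in the stable flat structure. Now $-\otimes D$ preserves stable equivalences by Lemma 4.3.1, and coinvariants preserve weak equivalences between projectively cofibrant objects. ∎

**Theorem 4.3.3.** *A map $\psi\colon O\to O'$ of $W$-colored operads in $\mathrm{Mod}_R$ induces a Quillen adjunction $\psi_!\dashv\psi^*$ between their categories of algebras. It is a Quillen equivalence if all components of $\psi$ are stable equivalences.*

*Proof.* The restriction $\psi^*$ creates fibrations and weak equivalences. So it is right Quillen, and it suffices to show that $A\to\psi^*\psi_!A$ is a stable equivalence when $A$ is cellular for the maps $O_w(c)$. Here $c$ ranges over the generating cofibrations of $\mathrm{Mod}_R^{\mathrm s,+}$, which can be chosen as in Lemma 4.3.2.

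For a list of colors $\mathbf w=(w_1,\dots,w_r)$, put $A[\mathbf w]=A[w_1]\cdots[w_r]$. This is an algebra in $r$-fold iterated collections. We show by induction on cells that
$$A[\mathbf w]\to(\psi_!A)[\mathbf w]$$
is a stable equivalence for all $\mathbf w$, in all colors and arities. The empty list gives the theorem.

For the initial algebra, the component in arities $(n_1,\dots,n_r)$ is a component of $\psi$, with $n_i$ inputs of color $w_i$. Limit stages follow from Lemma 3.2.2(a).

Let $A\to B$ be a pushout of $O_w(c)$. Then so is $A[\mathbf w]\to B[\mathbf w]$. Apply Lemma 4.1.3 in $r$-fold iterated collections. It identifies $B[\mathbf w]$ with the part of $c_!A[\mathbf w,w]$ that has arity zero in the last variable, and it gives a compatible description of $(\psi_!B)[\mathbf w]$. Since $c$ is a map of spectra, $c_!$ acts separately on each arity in the first $r$ variables. Lemma 4.3.2 and the induction hypothesis for $(\mathbf w,w)$ complete the step. ∎
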